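\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{$\|$\medskip}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\tw}[1]{\mathbf{#1}}

\begin{document}
\title{The canonical form of a braid in nearly optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Birman, Ko and Lee put a word of length $\ell$ in the band generators of $B_n$ into left-canonical form in time $O(\ell^2n)$. We give a deterministic algorithm which does so in time $O(\ell n\log^5(\ell+n))$. The constant is absolute, and the bound is optimal in both parameters up to the logarithmic factor. The infimum and supremum of the braid, and hence the solution to the word problem, are obtained in time $O((\ell+n)\log^5(\ell+n))$.
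\end{abstract}

\section{Introduction}

Artin's braid group $B_n$ \cite{Artin} has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations
\[
\sigma_t\sigma_s=\sigma_s\sigma_t\quad(|t-s|>1),\qquad
\sigma_t\sigma_s\sigma_t=\sigma_s\sigma_t\sigma_s\quad(|t-s|=1).
\]
Most computations in $B_n$ rest on normal forms which go back to Garside \cite{Garside}. Thurston showed that a word of length $\ell$ can be put into such a form in time $O(\ell^2n\log n)$ \cite[Chapter 9]{Epstein}. Birman, Ko and Lee \cite{BKL} worked instead with the {\em band generators} $a_{ts}$ and the braid $\delta$. For $n\ge t>s\ge1$ put
\[
d_{ts}=\sigma_{t-1}\sigma_{t-2}\cdots\sigma_s,\qquad
a_{ts}=d_{ts}\,d_{t(s+1)}^{-1},\qquad \delta=d_{n1},
\]
where $d_{tt}=1$. A braid is {\em positive} if it is a product of band generators. The positive divisors of $\delta$ are the {\em canonical factors}. Every braid has a unique {\em left-canonical form}
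\[
\beta=\delta^rA_1\cdots A_k,
\]
in which $r$ is as large as possible and $A_i\ne1$ is the longest canonical factor dividing $A_i\cdots A_k$ on the left. One writes $\inf\beta=r$ and $\sup\beta=r+k$. The main theorem of \cite{BKL} solves the word problem by computing this form in time $O(\ell^2n)$.

Other solutions to the word problem use the action of braids on curves. Those of Hamidi-Tehrani \cite{HT} and Dynnikov (see \cite{Dehornoy}) are again quadratic in $\ell$. Bell and Schleimer \cite{BS} recently solved the word problem in mapping class groups in time $O(\ell\log^3\ell)$, on a multitape Turing machine. For braids their implied constant is a polynomial in $n$, and their algorithm does not produce the canonical form. We know of no published bound for the canonical form which improves on that of \cite{BKL}.

Our main result, Theorem \ref{main}, is a deterministic algorithm which computes the left-canonical form in worst-case time
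\[
O\bigl((\ell+n+nk)\log^5(\ell+n)\bigr),
\]
with an absolute constant. As in \cite{BKL}, the model is a random access machine. The result has the following features.
\begin{enumerate}
\item Since $k\le\ell$, the time is $O(\ell n\log^5(\ell+n))$. The canonical form can have $(n-2)\ell$ letters, so only the logarithmic factor can be improved.
\item The same bound holds if the input is a product of $\ell$ arbitrary canonical factors and their inverses, rather than of $\ell$ generators.
\item The integers $\inf\beta$ and $\sup\beta$ are found, and the word problem is solved, in time $O((\ell+n)\log^5(\ell+n))$. For fixed $n$ the bound of \cite{BS} for the word problem is smaller, but in ours no power of $n$ multiplies $\ell$.
\end{enumerate}

A braid determines a triangulation of a disc with holes, and multiplying by a generator changes this triangulation by a few flips. The arcs spell words which may have exponentially many letters. Each flip requires us to compare the lengths of two such words, and doing so by arithmetic costs about $\ell$ bit operations. We show how to do it in polylogarithmic time, without computing the lengths.

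The paper is arranged as follows. In \S2 we read the infimum and the last factor of a braid from labels on its arcs. In \S3 we develop a data structure for very long words. In \S4 we use it to perform flips. In \S5 we give the algorithm and determine its complexity.

\begin{remark}{\rm
The labels in \S2 are a version of the wall crossing labels of Ito and Wiest \cite{IW}, who proved that such labels detect $\inf$ and $\sup$. That they also detect the factors appears in Calvez and Ito \cite{CI}; see also \cite{LQ}. We include a proof of the variant we need. Flips were used for the word problem by Mosher \cite{Mosher}, and compressed words by Schleimer \cite{Schleimer}. Parsing a word in levels by local maxima, and describing it by the two ends of each level, are ideas from the theory of dynamic strings \cite{MSU,GKKLS}. An operation there visits every level, and our words can have about $\ell$ levels. The new point in \S3 is that all but a bounded number of levels can be treated in bulk.}
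\end{remark}

\section{Recognizing positive braids}

Throughout, $n\ge2$. We use the following facts from \cite[\S\S2--3]{BKL}.
\begin{itemize}
\item Conjugation by $\delta$ permutes the band generators. Every braid has the form $UV^{-1}$ with $U,V$ positive, and $\inf\beta$ is the largest $r$ for which $\beta\delta^{-r}$ is positive.
\item Canonical factors correspond bijectively to noncrossing partitions of $\{1,\dots,n\}$. A block $t_j>\dots>t_1$ contributes $a_{t_jt_{j-1}}\cdots a_{t_2t_1}$, and different blocks commute. If $s<t$ lie in one block of $A$, then $a_{ts}$ divides $A$ on the right.
\item We have $\sup\beta=-\inf\beta^{-1}$. A product of $\ell$ canonical factors and inverses of canonical factors has $|r|\le\ell$ and $k\le\ell$.
\end{itemize}

Let $S$ be a disc with $n$ holes. Mark a point $*$ on the outer boundary and one point on the boundary of each hole. Let $\Gamma\subset S$ be a spine with one central vertex, a loop $\xi_j$ around the $j$th hole, and a pendant edge to each marked point. We arrange that the outer boundary, based at $*$, reads $\xi_1\cdots\xi_n$.

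The universal cover $\tilde\Gamma$ is a planar tree whose leaves are the lifts of the marked points. Its other vertices are the elements of the free group $F=\langle\xi_1,\dots,\xi_n\rangle$. We write $[a,b]$ for the path from $a$ to $b$. Let $\epsilon:F\to\mathbb Z$ be the exponent sum. Give the edge from $v$ to $v\xi_j$ the {\em label} $\epsilon(v)-j+1$, and give pendant edges the label $+\infty$. Translation by $z\in F$ adds $\epsilon(z)$ to all labels.

The group $B_n$ acts on $F^n$ on the right, with $\sigma_j$ replacing $(g_j,g_{j+1})$ by $(g_jg_{j+1}g_j^{-1},g_j)$. To $\gamma\in B_n$ we associate
\[
(g_1,\dots,g_n)=(\xi_1,\dots,\xi_n)\gamma,\qquad
y_j=g_1\cdots g_j,\qquad z_j=y_jy_{j-1}^{-1}.
\]
Thus $y_0=1$, $y_n=\xi_1\cdots\xi_n$ and $\epsilon(y_j)=j$. The $g_j$ are simple loops which meet only at $*$, each enclosing one hole. Together with the outer boundary they bound an $(n+1)$-gon, the {\em polygon} of $\gamma$. One of its lifts has as corners the lifts of $*$ attached to $y_0,\dots,y_n$, in this order. By planarity,
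\begin{equation}\label{planar}
[y_{i_1},y_{i_3}]\text{ meets }[y_{i_2},y_{i_4}]
\quad\text{whenever } i_1\le i_2\le i_3\le i_4.
\end{equation}

Right multiplication by $d_{ts}$ replaces $(g_s,\dots,g_t)$ by $(Gg_tG^{-1},g_s,\dots,g_{t-1})$, where $G=g_s\cdots g_{t-1}$. This gives the following rules, in which the $y_j$ not mentioned are unchanged:
\begin{equation}\label{moves}
\begin{array}{lll}
d_{ts}:& y_j\mapsto z_t\,y_{j-1}&(s\le j\le t),\\
d_{ts}^{-1}:& y_j\mapsto z_s^{-1}y_{j+1}&(s-1\le j<t),\\
a_{ts}:& y_j\mapsto z_tz_s^{-1}y_j&(s\le j<t).
\end{array}
\end{equation}

Let $m_\gamma(i,j)$ be the least label on $[y_i,y_j]$, with $m_\gamma(i,i)=+\infty$. Let $\mu(\gamma)$ be the minimum of $m_\gamma$ over all pairs in $\{0,\dots,n\}$. Since $\tilde\Gamma$ is a tree, it suffices to minimize over the edges of any connected graph on $\{0,\dots,n\}$. We always have $m_\gamma(0,n)=0$, so $\mu(\gamma)\le0$. For the trivial braid, $m_1(i,j)=0$ for all $i\ne j$.

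For $1\le i,j\le n$ write $i\sim_\gamma j$ if $m_\gamma(i,j)\ge1$. This is an equivalence relation, and by (\ref{planar}) its classes form a noncrossing partition.

\begin{lemm}\label{key}
Let $\gamma\in B_n$.
\begin{enumerate}
\item[\rm(I)] $\mu(\gamma\delta)=\min(0,\mu(\gamma)+1)$.
\item[\rm(II)] Let $A$ be a canonical factor. Then $\mu(\gamma A^{-1})=0$ if and only if $\mu(\gamma)=0$ and every block of $A$ lies in a class of $\sim_\gamma$.
\end{enumerate}
\end{lemm}

\pf (I) Let $\nu$ be the minimum of $m_\gamma$ on $\{0,\dots,n-1\}$. By (\ref{moves}), the minimum of $m_{\gamma\delta}$ on $\{1,\dots,n\}$ is $\nu+1$. Adding the pair $(0,n)$ gives $\mu(\gamma)=\min(0,\nu)$ and $\mu(\gamma\delta)=\min(0,\nu+1)$.

(II) First let $A=a_{ts}$. Put $\gamma'=\gamma a_{ts}^{-1}$, $I=\{s,\dots,t-1\}$ and $J=\{0,\dots,n\}\setminus I$. By (\ref{moves}), $m_\gamma$ and $m_{\gamma'}$ agree on pairs inside $I$ and on pairs inside $J$. Let $\nu$ be their minimum on these pairs. Also, the pair $(y_s,y_t)$ of $\gamma$ is obtained from the pair $(y_{s-1},y_{t-1})$ of $\gamma'$ by a translation of exponent sum $1$. Each of these two pairs joins $I$ to $J$. Therefore
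\[
\mu(\gamma)=\min(\nu,\,m_\gamma(s,t)),\qquad
\mu(\gamma')=\min(\nu,\,m_\gamma(s,t)-1),
\]
which proves this case.

For general $A\ne1$, let $s<t$ be the two smallest elements of a nontrivial block. Then $A=A'a_{ts}$, where $A'$ is obtained by making $s$ a singleton. Every block of $A'$ lies in $I$ or in $J$, so $\sim_\gamma$ and $\sim_{\gamma'}$ agree on it. The assertion follows by induction on length, applied to $\gamma'$ and $A'$. \done

\begin{thm}\label{read}
For every braid $\gamma$ we have $\mu(\gamma)=\min(0,\inf\gamma)$. If $\gamma$ is positive, the classes of $\sim_\gamma$ are the blocks of the longest canonical factor which divides $\gamma$ on the right.
\end{thm}

\pf By Lemma \ref{key}(II), the condition $\mu=0$ is preserved under right multiplication by a positive braid. In particular it holds for positive braids.

Conversely, suppose $U,V$ are positive and $\mu(UV^{-1})=0$. We show by induction on the length of $U$ that $UV^{-1}$ is positive. We may assume $V=V'a$, with $V'$ positive and $a$ a band generator. Then $\mu(Ua^{-1})=0$. Since $\sim_1$ has only singleton classes, $U\ne1$. Write $U=U'b$ in the same way.

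Let $A$ be the canonical factor whose blocks are the classes of $\sim_U$. By Lemma \ref{key}(II), $\mu(UA^{-1})=0$, and both $a$ and $b$ divide $A$ on the right. Write $A=Cb$. Then $UA^{-1}=U'C^{-1}$ is positive by induction. Hence $U=U''a$ with $U''$ positive, and $UV^{-1}=U''V'^{-1}$ is positive by induction.

Thus $\mu=0$ characterizes positive braids. By Lemma \ref{key}(I), $-\mu(\gamma)$ is the least $j\ge0$ for which $\gamma\delta^j$ is positive. This proves the first assertion. The second now follows from Lemma \ref{key}(II). \done

\section{Towers of words}

Let $U$ be a word over a totally ordered alphabet. A {\em window} of $U$ is an occurrence of four consecutive letters $abcd$ with
\[
a\le c,\qquad b\le c,\qquad c>d.
\]
Two windows cannot start at adjacent positions. A {\em span} of $U$ is the subword from the first letter of a window to the last letter of the next window. The {\em head} $H(U)$ is the shortest prefix containing a window, and the {\em tail} $T(U)$ is the shortest such suffix. If there is no window, we put $H(U)=T(U)=U$. A word is determined by its head, its tail and its list of spans.

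We will often use the following {\em local rule}. If $U=U'YU''$, then the spans of $U$ which lie in neither $U'$ nor $U''$ are the spans of $T(U')\,Y\,H(U'')$. This word, together with $H(U')$ and $T(U'')$, also determines $H(U)$ and $T(U)$.

\begin{lemm}\label{nowindow}
Suppose $U$ uses at most $q$ different letters, has no window, and has no letter repeated more than $R$ times in a row. Then $|U|\le q(R+2)$.
\end{lemm}

\pf Beyond the first two positions, the largest letter of $U$ cannot be followed by a smaller one. So there it occurs only in a final run. Delete the first two letters and this run, and induct on $q$. \done

We use ordered alphabets $\Sigma_0,\Sigma_1,\dots$, where $\Sigma_0$ is the set of oriented edges of $\Gamma$. The other alphabets are initially empty and grow during the computation. Each $X\in\Sigma_{i+1}$ comes with a word $\spn(X)$ over $\Sigma_i$. Different letters may come with the same word.

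A {\em tower} is a sequence $\tw w=(w_0,w_1,\dots)$ of words $w_i$ over $\Sigma_i$ such that, if $w_{i+1}=X_1\cdots X_m$, then $\spn(X_1),\dots,\spn(X_m)$ is the list of spans of $w_i$. Note that $|w_{i+1}|\le|w_i|/2$. The {\em height} $h(\tw w)$ is the largest $i$ with $w_i$ nonempty, or $-1$ if $w_0$ is empty.

An occurrence of a letter in $w_i$ is a {\em cell} of level $i$. Its {\em support} is an interval of positions in $w_0$. For level $0$ it is the position of the cell. For higher levels it is the smallest interval containing the supports of the cells in its span. By induction, both endpoints of the support increase strictly along each $w_i$.

The cells supported in a given interval form a tower, the {\em restriction} of $\tw w$ to that interval. We write $\tw w=\tw{uv}$ or $\tw w=\tw{uxv}$ when the factors are the restrictions to consecutive intervals covering $w_0$. If $\tw w=\tw{uv}$, then $w_i=u_iZ_iv_i$ for each $i$. We call the sequence $Z(\tw u,\tw v)=(Z_i)$ the {\em bridge}. Such sequences are multiplied level by level.

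Finally, $U^-$ denotes $U$ without its last letter, and $U^\circ$ denotes $U$ without its first three letters.

\begin{lemm}\label{structure}
Let $\tw w=\tw{uxv}$ and $h=h(\tw x)$. Put $P=Z(\tw u,\tw x)$ and $Q=Z(\tw x,\tw v)$. Let $M_i$ consist of the cells of level $i$ whose support meets both $u_0$ and $v_0$.
\begin{enumerate}
\item[\rm(I)] Every bridge has at most five cells on each level.
\item[\rm(II)] $Z(\tw u,\tw{xv})=PM$ and $Z(\tw{ux},\tw v)=MQ$. Also $M_i$ is empty for $i\le h$.
\item[\rm(III)] $|P_{i+1}|\le\lceil|P_i|/2\rceil$ for $i>h$. In particular $|P_i|\le1$ for $i\ge h+4$.
\item[\rm(IV)] Let $X$ be the first cell of $w_{i+1}$ after $u_{i+1}$. The last cell of its span is the first cell after $u_i$ if and only if $T(u_i)=\spn(X)^-$.
\end{enumerate}
\end{lemm}

\pf (I) A bridge $Z$ is empty on level $0$. If $|Z_i|\le5$, the windows lying on neither side of it start among eight consecutive positions. So there are at most four of them, and at most five spans lie on neither side.

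(II) This follows from the monotonicity of supports. In particular, the support of a cell of $x_i$ would lie strictly inside that of a cell of $M_i$, which is impossible.

(III) For $i>h$, level $i$ of $\tw{ux}$ is $u_iP_i$. At most $\lceil|P_i|/2\rceil$ windows end in $P_i$, and each adds at most one span. Starting from level $h+1$, the bounds are $5,3,2,1$.

(IV) Either condition implies that $u_i$ contains a window. In that case the span of $X$, being the first span not contained in $u_i$, starts where $T(u_i)$ starts. \done

This lemma and the next two use only that windows have length four, are recognized by their letters, and never start at adjacent positions. Hence their mirror images also hold.

\medskip\noindent{\bf Least labels.}
Define a homomorphism $\phi$ from words to the monoid of pairs with product $(e,m)(e',m')=(e+e',\min(m,e+m'))$ as follows. On $\Sigma_0$, put
\[
\phi(\xi_j)=(1,1-j),\qquad\phi(\xi_j^{-1})=(-1,-j),\qquad
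\phi(\text{pendant edge})=(0,+\infty).
\]
If a path starts at $v\in F$, or at a leaf attached to $v$, and has value $(e,m)$, then its least label is $\epsilon(v)+m$.

The {\em body} of a letter $X$ of positive level is $\spn(X)$ without its first three letters and its last letter. Let $\phi(X)$ be the value of its body. For $i<h(\tw w)$, the word $w_i$ consists of $H(w_i)^-$, then the bodies of the letters of $w_{i+1}$, then $T(w_i)^\circ$. So, with $h=h(\tw w)$,
\begin{equation}\label{value}
\phi(w_0)=\phi(H(w_0)^-)\cdots\phi(H(w_{h-1})^-)\;\phi(w_h)\;
\phi(T(w_{h-1})^\circ)\cdots\phi(T(w_0)^\circ).
\end{equation}

\medskip\noindent{\bf Storage.}
Fix $N\ge n$. For the rest of this section we assume that heights are at most $2N$. We also assume that the number of operations, the lengths of stored words and the finite coordinates of values of $\phi$ are all $N^{O(1)}$. These assumptions are verified in \S4 and \S5. A {\em step} means work of cost $O(\log^3N)$.

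We use the following theorem of Mehlhorn, Sundar and Uhrig \cite{MSU}. A family of sequences can be maintained deterministically under creation of one-term sequences, concatenation and splitting, without destroying the arguments. Each sequence receives an integer signature, and two sequences are equal exactly when their signatures are. The $m$th operation, on sequences of length $L$, takes time $O(\log L\,(\log m\log^*m+\log L))$.

We also keep each sequence in a persistent balanced tree, which gives access to its terms and to products of their values over any range. Each of these operations is a step. Towers themselves are never stored. We store only the following objects.
\begin{itemize}
\item {\em Short words}, that is, words with a bounded number of windows, together with the positions of those windows. Applying the local rule with a short $Y$ takes $O(1)$ steps.

\item {\em Arrays}, that is, sequences indexed by the levels $0,\dots,2N$. In $O(1)$ steps we can read or write an entry, copy a range of levels from another array, or test whether two arrays agree on a range. A constant array is built by doubling in $O(\log N)$ steps. In an array of short words $U_i$ the terms are signatures, and we keep the range products of $\phi(U_i^-)$ in increasing order and of $\phi(U_i^\circ)$ in decreasing order. In an array of letters, the name of a letter is stored without its level.

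\item {\em Profiles.} The profile of $\tw w$ is the pair of arrays $(H(w_i))$ and $(T(w_i))$. It determines $\tw w$, by downward induction on the level. From it we get $h=h(\tw w)$ by binary search, then the short word $w_h$, and then $\phi(w_0)$ by (\ref{value}).

\item {\em Bridges}, and the sequences $M$ of Lemma \ref{structure}. For each $1\le j\le s\le5$ we keep an array whose entry at level $i$ is the $j$th letter of $Z_i$ if $|Z_i|=s$, and is arbitrary otherwise. We also keep the six arrays $(|Z_i|+j \bmod 6)_i$, $0\le j\le5$. On a whole range of levels we can then delete a letter at either end, or attach at either end a letter taken from a given array. Each such operation is a bounded number of range copies.

\item {\em Traces.} For $X\in\Sigma_j$, put $X_j=X$ and let $X_i$ be the last letter of $\spn(X_{i+1})$. The {\em right trace} of $X$ consists of three arrays, whose entries at level $i<j$ are
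\[
X_i,\qquad\spn(X_{i+1})^-,\qquad\text{the last window of }\spn(X_{i+1}).
\]
It is obtained from the right trace of $X_{j-1}$ by writing one entry in each array. The {\em left trace} is the mirror notion.
\end{itemize}

A letter is {\em ready} if both its traces are stored. Letters of $\Sigma_0$ are ready. A word is {\em anchored} if its first and last letters, and the first and last letters of each of its windows, are ready. We maintain two conditions.
\begin{enumerate}
\item[(A)] For every letter $X$ of positive level, $\spn(X)$ is anchored, and $\spn(X)$ and $\phi(X)$ can be produced in $O(1)$ steps.
\item[(B)] Every entry of a stored profile is anchored.
\end{enumerate}
By (A), any letter can be made ready in $O(1)$ steps, with no recursion. Hence any short word can be anchored in $O(1)$ steps. We do this whenever we write a single entry of a profile. All other entries will be copied from profiles or from the window arrays of traces, and the latter are anchored by (A). So (B) needs no further attention.

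\begin{lemm}\label{shift}
In the notation of Lemma \ref{structure}, each of the following takes $O(\log N)$ steps.
\begin{enumerate}
\item[\rm(I)] From the profiles of $\tw u,\tw x$ and the bridge $PM$, compute $P$ and $M$.
\item[\rm(II)] From $h$, $M$ and $Q$, compute $MQ$.
\item[\rm(III)] From the profiles of $\tw u,\tw x$ and the bridge $P$, compute the profile of $\tw{ux}$.
\end{enumerate}
\end{lemm}

\pf We may assume that $\tw x$ is nonempty.

(I) Put $Z=PM$. For $i\le h$ we have $P_i=Z_i$. For $i=h+1,\dots,h+4$ in turn, $P_i$ is the prefix of $Z_i$ whose length is the number of spans of $T(u_{i-1})P_{i-1}H(x_{i-1})$. If $P_{h+4}$ is empty, so are all higher $P_i$.

Suppose $P_{h+4}$ is nonempty, and let $j>h+4$. We claim that $P_j$ is nonempty if and only if $Z_j$ is nonempty and the second array of the right trace of its first letter agrees with $T(u_i)$ for $h+4\le i<j$.

If $P_j$ is nonempty, then $P_{h+4},\dots,P_j$ are single cells. The span of $P_{i+1}$ lies in $u_iP_i$ but not in $u_i$, so it ends at $P_i$. The arrays therefore agree, by Lemma \ref{structure}(IV). Conversely, suppose they agree. Start at the first cell of $Z_j$ and pass repeatedly to the last cell of the span. By Lemma \ref{structure}(IV) we arrive at $P_{h+4}$. The supports of these cells have the same right endpoint, so the first cell of $Z_j$ belongs to $\tw{ux}$. This proves the claim.

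Each test takes $O(1)$ steps, so binary search finds the largest $j$ with $P_j$ nonempty. For $h+4\le i<j$ the letter $P_i$ is given by the first array of the right trace of $P_j$. For $h+4\le i\le j$ we get $M_i$ by deleting the first letter of $Z_i$. Above $j$ we have $M_i=Z_i$.

(II) Copy $Q$ on the levels $i\le h$, and treat the next three levels individually. By the mirror image of Lemma \ref{structure}(III), from level $h+4$ on $Q$ has one letter on each level of an initial range and is empty above it. Find this range by binary search, and attach these letters to $M$.

(III) We may assume $h(\tw x)\le h(\tw u)$, since the other case is the mirror image. For $i<h$ both $u_i$ and $x_i$ contain windows, so the required entries are $H(u_i)$ and $T(x_i)$. Use binary search to find the least $j\ge h+4$ above which $P$ is empty. For $h+4\le i<j$, the span of $P_{i+1}$ ends at the single cell $P_i$. So the head is $H(u_i)$, and the tail is given by the third array of the right trace of $P_j$. Above $j$ the profile is that of $\tw u$. The remaining levels $h,\dots,h+3$ and $j$ are treated by the local rule. \done

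\begin{lemm}[Comparison]\label{compare}
Let $\tw w=\tw u\tw v'=\tw u'\tw v$, and suppose the four profiles and two bridges are given. In $O(\log N)$ steps we can decide which of $u_0,u'_0$ is longer, and compute the profile of the restriction $\tw x$ of $\tw w$ to the interval between the two cuts.
\end{lemm}

\pf If $\tw u$ and $\tw u'$ have the same profile, then $\tw x$ is empty. Otherwise, find by binary search the highest level $j$ on which the profiles differ. Then $u_{j+1}=u'_{j+1}$. So $u_j$ and $u'_j$ are distinct prefixes of $w_j$ with the same spans. Their heads and tails show which is longer, and by what word.

Say $\tw u'=\tw{ux}$. Put $h=h(\tw x)$ and $u'_i=u_iE_i$, so that $E_i=P_ix_i$. We know $E_j$, and $j\ge h$. To find $h$ we make two observations.

First, by Lemma \ref{structure}(II), $x_i$ is nonempty if and only if $E_i$ is longer than level $i$ of $Z(\tw u,\tw v')$. In that case $x_i$ is obtained by deleting that word from the front of $E_i$.

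Second, if $x_{i+1}$ is empty, then $E_i$ can be computed from $E_{i+1}$ in $O(1)$ steps. Indeed $|E_{i+1}|\le5$, and the spans of its letters, together with the head and tail of $u'_i$, spell out the suffix $T(u_i)E_i$ of $u'_i$.

It therefore suffices to find $E_i$ for one level $i$ with $h\le i\le h+4$, and then to descend. If $|E_j|\ge2$, then $j$ is such a level, by Lemma \ref{structure}(III). Suppose $|E_j|=1$. Let $j'$ be least such that $|E_i|=1$ for $j'\le i\le j$. Then $j'\le h+4$ by Lemma \ref{structure}(III), and $j'\ge h$ because $x_i$ contains a span for $i<h$.

If $E_{i+1}$ is a single cell $X$, the last cell of its span lies in $E_i$. It is the first cell of $E_i$ exactly when $T(u_i)=\spn(X)^-$. It is the last cell of $E_i$ exactly when $T(u'_i)$ is the last window of $\spn(X)$. So $j'$ is found by binary search, comparing the two arrays of tails with the right trace of $E_j$. The trace also gives $E_{j'}$.

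We now know $h$ and $x_h$. For $i<h$ we have $H(x_i)=H(v'_i)$ and $T(x_i)=T(u'_i)$, and these entries are copied. \done

The last operation is the only one which creates letters.

\begin{lemm}[Amalgamation]\label{amalgam}
Let $\tw p=\tw{ux}$ and $\tw q=\tw{xv}$ be towers with a common restriction $\tw x$. After adding at most five letters to each alphabet, there is a tower $\tw w=\tw{uxv}$ which restricts to $\tw p$ and $\tw q$. Given the profiles of $\tw u,\tw x,\tw v,\tw p,\tw q$ and the bridges $P,Q$, we can compute $M$ in $O(\log N)$ steps, preserving {\rm(A)}.
\end{lemm}

\pf Put $h=h(\tw x)$. For $i\le h$, form $w_i$ by gluing $p_i$ and $q_i$ along $x_i$. If $\tw x$ is empty, put $w_0=p_0q_0$. For $i<h$ the word $x_i$ contains a window, so no span of $w_i$ extends beyond both ends of $x_i$. Hence the letters of $w_{i+1}$ correspond to the spans of $w_i$, as required.

For $i\ge\max(h,0)$ define inductively
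\[
w_{i+1}=p_{i+1}M_{i+1}q_{i+1},
\]
where $M_{i+1}$ has one new letter for each span of $w_i$ lying in neither $p_i$ nor $q_i$. We declare the new letters to be {\em larger than all existing letters of their level, and increasing from left to right}. Within its level, a new letter is named by the number of this amalgamation and its position in $M_{i+1}$.

This defines a tower. By induction on the level, a cell is supported in $p_0$ exactly when it comes from $\tw p$, and likewise for $\tw q$. So $M$ has the meaning given in Lemma \ref{structure}, and $|M_i|\le5$.

Suppose $M_i$ is nonempty. A window of $w_i$ lying in neither $p_i$ nor $q_i$ contains a new letter. Its third letter is maximal in it and is followed by a smaller letter, so it must be the last letter of $M_i$. Thus there is at most one such window. There is exactly one if $|p_i|\ge2$ and $q_i$ is nonempty.

Let $h'=\min(h(\tw p),h(\tw q))$. For $i>h'$ one of $p_i,q_i$ is empty. Then $|M_{i+1}|\le1$, with equality only if $|M_i|\ge3$. Hence $M_i$ is empty for $i\ge h'+3$.

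For $h<i<h'$ both $p_i$ and $q_i$ contain windows, so $M_{i+1}$ is nonempty. If $M_i$ is also nonempty, there is exactly one additional window, and $|M_{i+1}|=2$. It follows that $M_i=X_iX'_i$ has two letters for $h+3\le i\le h'$. For $h+4\le i\le h'$ we have
\begin{equation}\label{implicit}
\spn(X_i)=T(p_{i-1})\,M_{i-1}\,b,\qquad
\spn(X'_i)=a\,M_{i-1}\,H(q_{i-1}),
\end{equation}
where $a$ is the last letter of $T(p_{i-1})$ and $b$ is the first letter of $H(q_{i-1})$.

For the levels $h+4\le i\le h'$ we do no individual work. We record $h$, $h'$ and the profiles of $\tw p,\tw q$, and we fill this range of $M$ from constant arrays. We must check (A) for these letters. The windows in (\ref{implicit}) are those of $T(p_{i-1})$ and $H(q_{i-1})$, and the window $aM_{i-1}b$. So both spans are anchored, by (B). Moreover
\[
\phi(X_i)=\phi(T(p_{i-1})^\circ)\,\phi(M_{i-1}),\qquad
\phi(X'_i)=\phi(H(q_{i-1})^-).
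\]
Iterating gives, for $h+3\le i\le h'$,
\[
\phi(M_i)=\phi(T(p_{i-1})^\circ)\cdots\phi(T(p_{h+3})^\circ)\;\phi(M_{h+3})\;
\phi(H(q_{h+3})^-)\cdots\phi(H(q_{i-1})^-).
\]
This needs only two range products. So the values of these letters, and their spans (\ref{implicit}), can be produced in $O(1)$ steps.

There remain at most five levels, namely $h+1,h+2,h+3$ and $h'+1,h'+2$. We treat them in increasing order by the local rule, applied to $u_h(P_hx_hQ_h)v_h$ on level $h$ and to $p_iM_iq_i$ on higher levels. For each letter so created we anchor its span and store the span and its value. \done

\section{Flips}

We consider triangulations of $S$ whose vertices are the marked points. The boundary components count as arcs. A {\em flip} replaces an interior arc by the other diagonal of the quadrilateral around it. An oriented arc determines a reduced edge path in $\Gamma$, which is its {\em word}.

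A triangle lifts to a triangle whose corners are three distinct leaves $a,b,c$ of $\tilde\Gamma$. They span a tripod with a {\em center} $o$. The six oriented paths $[a,o],[o,a],\dots$ are the {\em legs} of the triangle. We maintain a tower over the word of each oriented arc and of each leg, in such a way that
\begin{equation}\label{invariant}
[a,b]=[a,o]\,[o,b]\quad\text{as towers}
\end{equation}
for every oriented side of every triangle. What we store are the profiles of the legs and the bridges of the decompositions (\ref{invariant}).

A {\em standard triangulation} for $\gamma$ consists of the boundary arcs, the loops $g_j$, a triangulation of the polygon, and two {\em inner arcs} inside each $g_j$, joining $*$ to the marked point there. We start from a standard triangulation for $\gamma=1$. Apart from pendant edges, we take the words of its inner arcs to be $1$ and $\xi_j$. Order $\Sigma_0$ by
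\[
\xi_1<\dots<\xi_n<\xi_n^{-1}<\dots<\xi_1^{-1},
\]
with the edges leaving marked points below these and the edges entering marked points above them. Then every initial word is strictly increasing. So the initial towers have height $0$, all bridges are empty, and (A) and (B) hold. Apart from pendant edges, every leg is a subword of $\xi_1\cdots\xi_n$ or of its inverse. Hence the initial data are built in $O(n+\log N)$ steps.

For a flip we use the following notation. The old triangles lift to $abc$ and $acd$, with centers $o$ and $o'$ on $[a,c]$. Exchanging $b$ and $d$ if necessary, we assume that $o$ lies on $[a,o']$. The legs $[o,b]$ and $[o',d]$ leave $[a,c]$ on opposite sides. So, even when $o=o'$, the new diagonal is the reduced path
\[
[b,d]=[b,o]\,[o,o']\,[o',d].
\]
The new triangles $abd$ and $bcd$ have centers $o$ and $o'$ respectively.

\begin{lemm}\label{powers}
After $j$ flips, any subword of period $p$ in the word of an arc has length at most $(j+1)p$.
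\end{lemm}

\pf This holds for $j=0$. In a flip, let $e$ be the segment of $[b,d]$ consisting of $[o,o']$ and one more edge at each end. We claim that the word of $e$ occurs only once in the word of $[b,d]$. A second occurrence would give a different lift of the new diagonal whose path contains $e$. The endpoints of that lift would lie on opposite sides of $[a,c]$. So it would cross the old diagonal and enter the interior of the quadrilateral $abcd$. This is impossible for an arc of the new triangulation other than $bd$.

Now take a subword of $[b,d]$ of period $p$. If it does not contain $e$, it lies in one of the old arcs $[b,c]$, $[a,d]$. If it contains $e$, then by the claim fewer than $p$ of its letters follow $e$. Deleting at most $p$ letters then leaves a subword of $[b,c]$. \done

\begin{thm}\label{flips}
Consider at most $N$ flips, each of which may be chosen after the previous one is done. Suppose the finite coordinates of $\phi$ are $N^{O(1)}$ on every subword of every arc which occurs. Then each flip, and each evaluation of $\phi$ on a leg, takes time $O(\log^4N)$.
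\end{thm}

\pf A flip is performed as follows.
\begin{enumerate}
\item Apply Lemma \ref{compare} to the two decompositions of $[a,c]$. This gives the order of $o,o'$ and the profile of $\tw x=[o,o']$. Lemma \ref{shift}(I) and its mirror image give the bridges of $[a,o]\,\tw x$ and $\tw x\,[o',c]$.

\item By (\ref{invariant}), the towers $[a,c]$ and $[b,c]$ have the same restriction $[o,c]$. Hence $[b,c]=[b,o]\,\tw x\,[o',c]$. We know its bridge at $o$ and the bridge of $\tw x\,[o',c]$. Lemma \ref{shift} gives the bridge of $[b,o]\,\tw x$, the profile of this new leg $[b,o']$, and the bridge of $[b,c]$ at $o'$.

\item Apply the mirror image of the previous item to $[a,d]=[a,o]\,\tw x\,[o',d]$. This gives the bridge of $\tw x\,[o',d]$, the profile of the new leg $[o,d]$, and the bridge of $[a,d]$ at $o$.

\item Define the tower $[b,d]$ by amalgamating $[b,o']$ and $[o,d]$ along $\tw x$. Its bridges at $o$ and $o'$ are $PM$ and $MQ$. They are given by Lemma \ref{amalgam} and by Lemma \ref{shift}(II) and its mirror image.
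\end{enumerate}
For the opposite orientations, repeat these four operations with $(a,b,c,d,o,o')$ replaced by $(c,d,a,b,o',o)$. The towers of the surviving arcs have not changed, and (\ref{invariant}) holds in the two new triangles by construction. The total is $O(\log N)$ steps. The value of a leg is given by (\ref{value}).

It remains to verify the assumptions of \S3. A flip at most doubles the greatest length of an arc, so heights are at most $N+\log_2(n+2)\le2N$. Each alphabet has $O(N)$ letters. If a letter is repeated $R$ times in a row in a tower, then repeatedly replacing letters by their bodies gives an $R$th power on level $0$. So $R\le N+1$ by Lemma \ref{powers}. Every short word we handle is a subword of a level of one of our towers, so it has length $O(N^2)$ by Lemma \ref{nowindow}. Finally, each stored value of $\phi$ is a product of $O(N)$ values of subwords of arcs. \done

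\section{Algorithm for the canonical form, and its complexity}

We use a random access machine with the uniform cost criterion. A memory cell holds $O(\log(\ell+n))$ bits, where $\ell\ge1$ is the length of the input. The algorithm keeps a standard triangulation for a current braid $\gamma$, initially trivial, and uses two operations. A {\em move} replaces $\gamma$ by $\gamma d_{ts}^{\pm1}$. A {\em query} $(i,j,t)$, where $0\le i<j<t\le n$, returns the least label on each leg of the tripod spanned by $y_i,y_j,y_t$.

\begin{lemm}\label{operations}
Any $q$ moves and queries can be carried out with $O((q+n)\log n)$ flips and $O(q)$ evaluations of legs. If $N$ bounds both $q+n$ and the number of flips, the total time is $O((q+n)\log^5N)$.
\end{lemm}

\pf A triangulation of the polygon is a binary search tree on $1,\dots,n-1$, in which the triangle with corners $i<j<t$ is the node $j$. Flips of diagonals are rotations. We locate nodes by means of subtree sizes.

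To produce a prescribed triangle $(i,j,t)$, splay $t$ to the root. Then splay $i$ to the root of the subtree of nodes less than $t$, and $j$ to the root of the subtree of nodes between $i$ and $t$. The first splay is omitted if $t=n$, and the second if $i=0$. By the access lemma of Sleator and Tarjan \cite{ST}, a splay uses $O(\log n)$ amortized rotations. The potential is the sum of the logarithms of the subtree sizes, which lies between $0$ and $n\log_2n$. Since $\epsilon(y_i)=i$, a query is answered by evaluating $\phi$ on three legs of this triangle.

For the move $d_{ts}$, produce the triangle $(s-1,t-1,t)$. Its sides are $G=g_s\cdots g_{t-1}$, $g_t$ and $Gg_t$. The arcs $G$ and $Gg_t$ bound a bigon with one hole, and $g_t$ is the loop around that hole at one corner of the bigon. Flip $g_t$, and then its two inner arcs. The first two flips give arcs from the other corner to the marked point on the hole. The third gives the loop at the other corner, which is $Gg_tG^{-1}$. We now have a standard triangulation for $\gamma d_{ts}$. In the search tree one node has exchanged its two subtrees, so the potential is unchanged. The move $d_{ts}^{-1}$ is symmetric, using the triangle $(s-1,s,t)$.

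We check the hypothesis of Theorem \ref{flips}. It is enough to bound the exponent sums of subwords. By (\ref{moves}), after a move the subtree spanned by the $y_j$ lies in the union of the old subtree and a translate of it by an element of exponent sum $\pm1$. So $|\epsilon|\le n+q$ on this subtree, which covers the arcs of the polygon. If a loop has reduced word $U\xi_jU^{-1}$, then its inner arcs have words $U\xi_j^e$, apart from pendant edges. Here $|e|\le N+1$ by Lemma \ref{powers}. The arcs which occur during the three flips of a move are reduced products of boundedly many arcs of a standard triangulation. \done

\begin{lemm}\label{classes}
The classes of $\sim_\gamma$ can be found with at most $2n$ queries and $O(n)$ further work.
\end{lemm}

\pf Delete from $\tilde\Gamma$ all edges with label at most $0$, and let $K_i$ be the component containing $y_i$. Thus $i\sim_\gamma j$ means $K_i=K_j$. The query $(0,i,t)$ tells whether the center $o$ of that tripod lies in $K_i$, and whether it lies in $K_t$.

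We process $t=1,\dots,n$ using a stack, which is initially empty. As long as the stack has a top element $i$ for which $o\notin K_i$, pop $i$. If this stops at an element $i$, and $o\in K_t$, put $t$ in the class of $i$. Otherwise start a new class and push $t$.

When $t$ is put in the class of $i$, we have $o\in K_i\cap K_t$, so $i\sim_\gamma t$. We must show that a new class is started only when $t$ is least in its class.

If $t'\ge t$, then $[y_i,y_{t'}]$ meets $[y_0,y_t]$ by (\ref{planar}), and so it contains $o$. Hence an element popped at time $t$ is equivalent to no $t'\ge t$. Now suppose the least element $i'$ of the class of $t$ is smaller than $t$. It was pushed and cannot yet be popped, so the popping stops at some $i\ge i'$. By (\ref{planar}), $[y_{i'},y_t]$ meets $[y_0,y_i]$, and so it contains $o$. Thus $o\in K_t$, as required.

Each query either causes a pop or is the last query for its value of $t$. \done

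Theorem \ref{read} concerns right divisors. To pass to left divisors we use the anti-automorphism $\rho$ of $B_n$ with $\rho(\sigma_j)=\sigma_{n-j}$. It sends $a_{ts}$ and $d_{ts}$ to $a_{s't'}$ and $d_{s't'}$, where $j'=n+1-j$. So it is an involution which fixes $\delta$ and preserves positivity, $\inf$, and the set of canonical factors.

\medskip\noindent{\bf The algorithm.}
The input is a word of length $\ell$ in the letters $a_{ts}^{\pm1}$ and $d_{ts}^{\pm1}$. Let $\beta=\delta^rA_1\cdots A_k$ be the left-canonical form of the braid it represents. Since $a_{ts}$ and $d_{ts}$ are canonical factors, $|r|\le\ell$ and $k\le\ell$. Each letter is at most two moves.
\begin{enumerate}
\item With at most $3\ell$ moves, reach $\gamma=\rho(\beta)\delta^{-\ell}$. Its infimum is $r-\ell\le0$.

\item Make the queries $(0,t,t+1)$ for $1\le t<n$. The least label returned is $\mu(\gamma)$, which equals $r-\ell$ by Theorem \ref{read}. Output $r$.

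\item With $\ell-r\le2\ell$ moves by $\delta$, reach $\gamma=\rho(A_k)\cdots\rho(A_1)$.

\item Find the classes of $\sim_\gamma$ by Lemma \ref{classes}, and let $A$ be the canonical factor with these blocks. If $A=1$, stop. Otherwise output $\rho(A)$, replace $\gamma$ by $\gamma A^{-1}$ with at most $2n$ moves, and repeat this item.
\end{enumerate}

\begin{thm}\label{main}
Let $\beta\in B_n$ be given by a word of length $\ell$ in the $a_{ts}^{\pm1}$ and $d_{ts}^{\pm1}$, and let $k=\sup\beta-\inf\beta$. There are deterministic algorithms with the following worst-case running times, in which all implied constants are absolute.
\begin{enumerate}
\item[\rm(I)] The left-canonical form of $\beta$ is computed in time
\[
O\bigl((\ell+n+nk)\log^5(\ell+n)\bigr),
\]
and hence in time $O(\ell n\log^5(\ell+n))$.
\item[\rm(II)] The integers $\inf\beta$ and $\sup\beta$ are computed, and it is decided whether $\beta=1$, in time $O((\ell+n)\log^5(\ell+n))$.
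\item[\rm(III)] The left-canonical form of a product of $m$ canonical factors and inverses of canonical factors is computed in time $O(mn\log^5(m+n))$.
\end{enumerate}
\end{thm}

\pf By Theorem \ref{read}, the $i$th pass through the last item of the algorithm finds $A=\rho(A_i)$, and pass $k+1$ finds $A=1$. So the output is the left-canonical form. The algorithm uses $O(\ell+n+nk)$ moves and queries. Since $k\le\ell$, we may fix $N$ in advance as a constant multiple of $\ell n\log n$. Lemma \ref{operations} gives (I).

The first two items find $\inf\beta$ with $O(\ell+n)$ moves and queries. Applied to $\beta^{-1}$, they give $\sup\beta$. The braid is trivial exactly when both integers vanish. This proves (II).

A product as in (III) is a word of length at most $mn$ in the band generators and their inverses, and it has $k\le m$. So (III) follows from (I). \done

\begin{remark}{\rm
For $n\ge3$ the left-canonical form of $a_{21}^{\ell}$ has $\ell$ factors equal to $a_{21}$. Hence $\inf a_{21}^{-\ell}=-\ell$. Comparing exponent sums shows that the factors in the canonical form of $a_{21}^{-\ell}$ have $(n-2)\ell$ letters in all. So any algorithm which writes out the factors, as words or as permutations, needs time $\Omega(\ell n)$. Theorem \ref{main}(I) is therefore optimal up to the logarithmic factor. We do not know whether that factor can be removed.}
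\end{remark}

\end{document}
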